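\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\arccot}{\operatorname{arccot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\smallskip\noindent{\em Remark.} \normalfont}{\par\smallskip}
\numberwithin{equation}{section}

\title[Spherical orthogonal ring patterns]{Spherical orthogonal ring patterns: rigidity and boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove non-perturbative existence and uniqueness theorems for orthogonal ring patterns in the sphere, where the governing functional is not convex. The Dirichlet problem has exactly one solution in a hemisphere whenever the prescribed boundary is shorter than $2\pi$. A positively oriented pattern with convex boundary is determined by its boundary angles, for every thickness of the rings, and the angles that occur are characterized by the Luo--Tian inequalities. On closed surfaces, patterns with cone angles at most $2\pi$ are globally and infinitesimally rigid. Examples show that both bounds $2\pi$ are sharp and that the condition on the orientation cannot be dropped.
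\end{abstract}
\maketitle

\section{Introduction}

Circle patterns in the euclidean and in the hyperbolic plane are minimizers of convex functionals, and their existence and uniqueness theory rests on this fact \cite{BSp04}. In the sphere the corresponding functional is indefinite. Spherical patterns are nevertheless the ones needed for the construction of discrete minimal surfaces, and in practice they are found by a min-max procedure \cite{BHoSp06}.

Orthogonal ring patterns replace each circle by two concentric ones. They were defined in the plane by Bobenko, Hoffmann and R\"orig \cite{BHoRo24}, and in the sphere and the hyperbolic plane by Bobenko \cite{Bo24}. The spherical ones are the Gauss maps of discrete surfaces with constant mean curvature \cite{BHoSm24}. Their thickness is measured by a parameter $q\in(0,1]$, and $q=1$ gives circle patterns. In the hyperbolic plane Bobenko solved the Dirichlet and Neumann problems for all $q$ \cite[Theorem~6.1]{Bo24}, and B\"ucking \cite{Bu26} has since proved convergence to harmonic maps. In the sphere he showed that a given circle pattern, if it is infinitesimally rigid, can be deformed to ring patterns with $q$ close to $1$ \cite[Theorem~7.2]{Bo24}.

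Convexity can be restored by prescribing other data. Nie \cite{Ni24} did this for spherical circle patterns using total geodesic curvatures, and Xiong and Xu \cite{XX26} proved the rigidity of spherical ring patterns with respect to a modification of these quantities. They ask whether existence and rigidity can be proved for the cone angles themselves, for circle patterns as well as for ring patterns. The smooth model is the theorem of Luo and Tian \cite{LT92} on convex spherical cone metrics. Its analogue for vertex scaling is due to Izmestiev, Prosanov and Wu \cite{IPW23}.

In this paper we treat the spherical problems with their classical data. Our results are the following.
\begin{itemize}
\item For every $q$ and all orientations of the rings, the Dirichlet problem has at most one stable solution. If the boundary is shorter than $2\pi$, it has exactly one solution in a hemisphere (Theorem~\ref{thm:dirichlet}).
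\item For every $q$, a positively oriented pattern on a closed surface with cone angles at most $2\pi$ is determined by these angles. It is infinitesimally rigid and has Morse index one (Theorem~\ref{thm:rigidity}).
\item For every $q$, the Neumann problem with convex boundary has at most one positively oriented solution. There is a solution for some $q$ if and only if the angles satisfy the Luo--Tian inequalities. In this case there is one for $q=1$, and it continues, as $q$ decreases, until an inner circle at an obtuse corner shrinks to a point (Theorem~\ref{thm:neumann}).
\end{itemize}
So for convex data the hypothesis of \cite[Theorem~7.2]{Bo24} always holds. For patterns in which four rings meet at each touching point, the rigidity questions of \cite{XX26} have a positive answer in the convex case and a negative one in general.

In Section~\ref{sec:variables} we write the equations in elementary functions. The Hessian turns out to have the form of the Colin de Verdi\`ere matrices of polytopes \cite{Lo01,Iz10}. Section~\ref{sec:dirichlet} deals with the Dirichlet problem. The role of the hemisphere is modelled on the theory of harmonic maps \cite{JK79}, and the main estimate on Loewner's inequality for monotone matrix functions \cite{Lo34}.

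Section~\ref{sec:rigidity} contains the main argument. We compare two patterns directly, by a maximum principle for a discrete gradient of their difference. In its infinitesimal form it is related to the rigidity proofs for convex polyhedra \cite{Al05} and to the $P$-function method \cite{Sp81}. The finite form was suggested by the Darboux transformation of constant mean curvature surfaces, although we use no property of the latter. The existence proof in Section~\ref{sec:neumann} follows Alexandrov's continuity method, as in \cite{LT92,IPW23}. The examples in Section~\ref{sec:examples} show that the literal spherical analogue of \cite[Theorem~6.1]{Bo24} is false.

Some questions remain open. We do not know whether a positively oriented solution of the Neumann problem can reappear for smaller $q$ after the first inner circle has collapsed. We also have no existence theorem for the Neumann problem with negatively oriented rings, which occur in some examples of \cite{Bo24}.

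\section{Ring patterns in elementary variables}
\label{sec:variables}

We keep the conventions of \cite{Bo24}. Let $\Pi\subset\Z^2$ be a union of elementary squares homeomorphic to a disc. The vertices $(m,n)$ with $m+n$ even carry the rings, and the odd vertices are the touching points. Two rings are \emph{neighbors} if they belong to a common square, and this defines a graph $G$. A ring $j$ has $V(j)$ neighbors. It is an \emph{inner ring} if $V(j)=4$, and a \emph{boundary ring} otherwise.

The radii of a ring satisfy $\cos R=q\cos r$, and the inner radius $r$ is signed. Put $\epsilon=(1-q)/(1+q)\in[0,1)$. We parametrize the rings by $s\in\R$:
\begin{equation}\label{eq:radii}
e^{\ii r}=\frac{(1+\epsilon)s+\ii(1-\epsilon s^2)}{N},\qquad
e^{\ii R}=\frac{(1-\epsilon)s+\ii(1+\epsilon s^2)}{N},
\end{equation}
where $N=\sqrt{(1+s^2)(1+\epsilon^2s^2)}$. We also use
$$
\delta=\sqrt{\frac{1+\epsilon^2s^2}{1+s^2}}\in(\epsilon,1].
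$$
The variable $\beta$ of \cite{Bo24} is given by $\cos r=\sn\beta$ and $\sin r=\cn\beta$. It increases with $s$, and $dr=-\sin R\,d\beta$, $dR=-q\sin r\,d\beta$.

Two classes of patterns will be considered. In the first, all rings have $s>0$, that is, $R<\pi/2$, and their orientation is arbitrary. In the second, all rings are \emph{positively oriented}: $\epsilon s^2<1$, or equivalently $0<r<\pi$, or $\delta^2>\epsilon$. Here we admit rings larger than a hemisphere.

Number the rings at a touching point $\ell$ so that $1,3$ touch by their inner circles and $2,4$ by their outer circles. In a suitable orthonormal basis with $e_3=\ell$ their centers are
\begin{equation}\label{eq:centers}
p_{1,3}=\cos r_{1,3}\,e_3\pm\sin r_{1,3}\,e_1,\qquad
p_{2,4}=\cos R_{2,4}\,e_3\pm\sin R_{2,4}\,e_2 .
\end{equation}
Now fix a ring $j$ and identify the tangent plane at $p_j$ with $\C$. Its consecutive touching points $\ell_i$ are alternately \emph{inner}, $\ell_i=\cos r_j\,p_j+\sin r_j\,e^{\ii\omega_i}$, and \emph{outer}, $\ell_i=\cos R_j\,p_j+\sin R_j\,e^{\ii\omega_i}$. The neighbor $k$ between $\ell_i$ and $\ell_{i+1}$ has the center $p_k=\cos d\,p_j+\sin d\,e^{\ii\gamma_i}$, where $d=d_{jk}$. The direction $\gamma_i$ divides $\theta_{jk}:=\omega_{i+1}-\omega_i$ into an angle $\varphi$ next to the inner touching point and an angle $\psi$ next to the outer one. By \eqref{eq:centers},
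\begin{equation}\label{eq:triangles}
\begin{gathered}
\cos d=\cos r_j\cos R_k=\cos R_j\cos r_k,\\
\sin d\,e^{\ii\varphi}=\sin r_j\cos R_k+\ii\sin R_k,\qquad
\sin d\,e^{\ii\psi}=\sin R_j\cos r_k+\ii\sin r_k .
\end{gathered}
\end{equation}
For $r_j>0$, $\theta_{jk}$ is the opening angle of \cite{Bo24}. For $r_j<0$ it is that angle plus $\pi$.

Put $\varrho_i=\sin R_j$ if $\ell_i$ is inner and $\varrho_i=q\sin r_j$ if it is outer, and let
$$
c_{jk}=\frac{\sin R_j\sin R_k+q\sin r_j\sin r_k}{\sin^2d_{jk}}>0 .
$$

\begin{lemma}\label{lem:angles}
In both classes $0<\theta_{jk}<2\pi$, and
\begin{gather}
\cot\frac{\theta_{jk}}2=\delta_js_k,\qquad \sin\theta_{jk}=c_{jk}\cos r_k,\label{eq:theta}\\
\frac{\partial\theta_{jk}}{\partial\beta_j}=c_{jk}\cos d_{jk},\qquad
\frac{\partial\theta_{jk}}{\partial\beta_k}=-c_{jk},\label{eq:dtheta}\\
\ii\,c_{jk}\sin d_{jk}\,e^{\ii\gamma_i}=\varrho_{i+1}e^{\ii\omega_{i+1}}-\varrho_ie^{\ii\omega_i}.\label{eq:polygon}
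\end{gather}
\end{lemma}

\begin{proof}
Multiply the last two equations of \eqref{eq:triangles}. The imaginary part gives the formula for $\sin\theta_{jk}$, and substitution of \eqref{eq:radii} gives
$$
\sin^2d\,e^{\ii\theta_{jk}}=\frac{1+\epsilon^2(s_j^2+s_k^2+s_j^2s_k^2)}{(1+\epsilon^2s_j^2)N_k^2}\,(\delta_js_k+\ii)^2 .
$$
For positively oriented rings $\varphi,\psi\in(0,\pi)$. If $s_j,s_k>0$, then $\varphi\in(0,\pi)$ and $|\psi|<\pi/2$, while $\theta_{jk}\in(0,\pi)$ modulo $2\pi$. In both cases $0<\theta_{jk}<2\pi$. Differentiation of $\cot\varphi=\sin r_j\cot R_k$ and $\cot\psi=\sin R_j\cot r_k$ gives \eqref{eq:dtheta}. Finally, \eqref{eq:triangles} implies $q\sin r_j\,e^{\ii\psi}-\sin R_j\,e^{-\ii\varphi}=\ii c_{jk}\sin d$. This identity and its conjugate are \eqref{eq:polygon}.
\end{proof}

Put $\Theta_j=\sum_k\theta_{jk}$. Ring patterns on $\Pi$ are the solutions of $\Theta_j=2\pi$ at the inner rings \cite[Theorem~2.6]{Bo24}. The functional $S_{sph}$ of \cite{Bo24} has the partial derivatives $\partial S_{sph}/\partial\beta_j=\Theta_j+\mathrm{const}$. By \eqref{eq:dtheta} its Hessian is
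\begin{equation}\label{eq:H}
(H\xi)_j=\sum_kc_{jk}(\cos d_{jk}\,\xi_j-\xi_k).
\end{equation}
Summing \eqref{eq:polygon} around an inner ring, we obtain the following.

\begin{proposition}\label{prop:jacobi}
For every $w\in\R^3$ the function $\phi_j=p_j\cdot w$ satisfies $(H\phi)_j=0$ at all inner rings.
\end{proposition}

\section{The Dirichlet problem}
\label{sec:dirichlet}

In this section all rings have $R<\pi/2$. A pattern is called \emph{stable} if $H$ is positive semidefinite on the functions that vanish at the boundary rings.

A boundary edge of $\Pi$ ending at the ring $j$ is realized by an arc of length $|r_j|$ if it is horizontal, and of length $R_j$ if it is vertical. The length $L$ of the boundary curve is therefore determined by the boundary radii, and $L\le2\sum R_j$, the sum being taken over the boundary rings.

\begin{theorem}\label{thm:dirichlet}
Let $0<q\le1$, and let the radii of the boundary rings be prescribed, with arbitrary orientations.
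\begin{enumerate}
\item There is at most one stable pattern with these radii. A pattern whose centers lie in an open hemisphere is stable.
\item If $L<2\pi$, there is exactly one pattern with these radii whose centers lie in an open hemisphere.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\phi=p\cdot w$ is positive and $\xi$ vanishes on the boundary, Proposition~\ref{prop:jacobi} gives
$$
\xi\cdot H\xi=\sum_{(jk)}c_{jk}\phi_j\phi_k\Bigl(\frac{\xi_j}{\phi_j}-\frac{\xi_k}{\phi_k}\Bigr)^2 .
$$
Thus $H$ is even positive definite on such functions.

Put $t=1/s$, so that $\delta=\sqrt{(t^2+\epsilon^2)/(1+t^2)}$. By \eqref{eq:theta}, the equation at an inner ring $j$ with neighbors $1,\dots,4$ is $\sum\arctan(t_k/\delta_j)=\pi$. Equivalently, $\delta_j^2$ is the quotient of the third and the first elementary symmetric function of the $t_k$. With the notation $x:y=xy/(x+y)$ this reads
\begin{equation}\label{eq:G}
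\delta_j=\mathcal G:=\sqrt{\bigl((t_1+t_2):(t_3+t_4)\bigr)\bigl((t_1:t_2)+(t_3:t_4)\bigr)} .
\end{equation}

Let $t\ne t'$ be two stable solutions. By the Perron--Frobenius theorem, $t$ has an infinitesimal variation $\dot t$, positive at the inner rings and zero on the boundary, with $\dot\Theta_j\le0$ at the inner rings. This inequality means $\dot{\mathcal G}\le\dot\delta_j$. Choose $\dot t'$ in the same way. After exchanging the solutions if necessary, the maximum $\mu$ of $(t_j-t_j')/(\dot t_j\dot t_j')^{1/2}$ over the inner rings is positive.

Call a function $f$ of the $t_k$ \emph{admissible} if $\dot f,\dot f'\ge0$ and
$$
f-f'\le\mu(\dot f\dot f')^{1/2}.
$$
Every $t_k$ is admissible. Sums of admissible functions are admissible by the Cauchy--Schwarz inequality. For functions of constant sign the condition is invariant under $f\mapsto-1/f$, so the operation $:$ preserves it. For $f>0$ the condition reads
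$$
2\sinh\Bigl(\frac12\log\frac f{f'}\Bigr)\le\mu\Bigl(\frac{\dot f}f\,\frac{\dot f'}{f'}\Bigr)^{1/2}.
$$
Since $2\sinh\frac{x+y}2\le\sinh x+\sinh y$ for $x+y\ge0$, geometric means preserve it too. Hence $\mathcal G$ is admissible.

At a ring where the maximum $\mu$ is attained we conclude, omitting its index, that
$$
\delta-\delta'\le\mu(\dot\delta\dot\delta')^{1/2}=(t-t')\Bigl(\frac{d\delta}{dt}(t)\,\frac{d\delta}{dt}(t')\Bigr)^{1/2}
=(\delta-\delta')\,\frac{\delta+\delta'}{\sqrt{\delta\delta'}}\,\frac{\sqrt{tt'}}{t+t'} .
$$
But $1<\delta/\delta'<t/t'$, so the right hand side is smaller than $\delta-\delta'$. This is a contradiction.

(2) We begin with an a priori estimate for a solution with centers in an open hemisphere. The restriction of $H$ to the inner rings is positive definite with nonpositive off-diagonal entries, so its inverse is nonnegative. A closed spherical curve of length $L<2\pi$ lies in a cap of radius $L/4$, centered at the midpoint $w$ of two points that bisect the curve. Hence $\phi=p\cdot w\ge\cos(L/4)$ on the boundary. Since $H\phi=0$ and $H1<0$ at the inner rings, the same bound holds everywhere. At an inner ring,
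$$
\cos\frac L4\sum_kc_{jk}\le\sum_kc_{jk}\phi_k=\phi_j\sum_kc_{jk}\cos d_{jk}\le\cos R_j\sum_kc_{jk}.
$$
Thus
\begin{equation}\label{eq:apriori}
p_j\cdot w\ge\cos(L/4)\ \text{ for all rings},\qquad R_j\le L/4\ \text{ for the inner rings}.
\end{equation}

Let $q<1$. Multiply the boundary values of $\log(\sqrt\epsilon\,s)$ by $\lambda\in[0,1]$. Both $|r|$ and $R$ increase with $|\log(\sqrt\epsilon\,s)|$, so the boundary length stays at most $L$. For $\lambda=0$ there is the solution $s\equiv1/\sqrt\epsilon$, for which $r\equiv0$. It maps the vertex $(m,n)$ to the point with arc length $n\arccos q$ on a great circle. All its centers lie on the boundary curve, hence in an open hemisphere. The set of $\lambda$ for which such a solution exists is open by the implicit function theorem, and closed by \eqref{eq:apriori}. So it contains $1$.

For $q=1$ we keep the boundary values of $s$ and let $\epsilon\to0$. For small $\epsilon$ the boundary length stays below a constant less than $2\pi$, and the boundary values decrease along the above path. Since the inverse of $H$ is nonnegative, so do the inner values. Hence $\epsilon s^2\le1$ everywhere, that is, $t\ge\delta$. By \eqref{eq:G}, $t_j\ge\min_kt_k$ at the inner rings, with equality only if all four neighbors have the value $t_j$. So $t$ attains its minimum on the boundary. Together with \eqref{eq:apriori} this gives a convergent subsequence, whose limit is the required pattern.
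\end{proof}

\begin{remark}
The constant $2\pi$ is sharp. For $q=1$ and a single inner circle $0$ with four neighbors we have $\tan(\theta_{0k}/2)=\tan R_k/\sin R_0>\tan R_k$. So a solution can exist only if $L=2\sum R_k<2\pi$.
\end{remark}

\section{Rigidity of convex ring patterns}
\label{sec:rigidity}

In this section $\Pi$ is a decomposition of a closed connected oriented surface into quadrilaterals. In each of them the vertices are alternately rings and touching points, and the edges are alternately horizontal and vertical. Every touching point has degree four, so it corresponds to a quadrilateral face of $G$. The valences $V(j)$ are even. Positively oriented rings with arbitrary values $s_j$ define a spherical metric on the surface, with cone angles $\Theta_j$ at the centers. Lemma~\ref{lem:angles} and formula \eqref{eq:H} remain valid.

\begin{definition}\label{def:convex}
A positively oriented pattern is \emph{convex} if $\Theta_j\le2\pi$ for all $j$, and if all $\theta_{jk}<\pi$ at every ring $j$ with $\Theta_j<2\pi$ or $V(j)=2$.
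\end{definition}

The last condition holds automatically if all $R_k<\pi/2$.

\begin{theorem}\label{thm:rigidity}
Let $0<q\le1$.
\begin{enumerate}
\item Two convex patterns on $\Pi$ with the parameter $q$ and the same cone angles coincide.
\item The Hessian $H$ of a convex pattern is nondegenerate. If all $R_j<\pi/2$, it has exactly one negative eigenvalue.
\end{enumerate}
\end{theorem}

We record three properties of convex patterns. First, $\Theta_j=2\pi$ implies $V(j)\ge4$. Second, any two of the angles at a ring have sum less than $2\pi$. By \eqref{eq:theta} this gives
\begin{equation}\label{eq:opposite}
s_1+s_3>0,\qquad s_2+s_4>0
\end{equation}
at every touching point. Third, some cone angle is less than $2\pi$. Otherwise $G$ would have at least twice as many edges as vertices, and the total area $\sum\Theta_j-\pi|E(G)|$ would not be positive.

For the proof of (1), assume that $s\ne s'$ are convex patterns with the same cone angles. Primes refer to the second pattern.

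\subsection*{Four planes at a touching point}

For a parameter $a>0$ put $b=\sqrt{1+a}$, $\tilde b=\sqrt{1+a\epsilon^2}$, and
$$
A_\pm=\sqrt{\tfrac12(b\tilde b+1\pm a\epsilon)},\qquad B_\pm=\sqrt{\tfrac12(b\tilde b-1\pm a\epsilon)} .
$$
These numbers are positive, and $A_+A_-=(b+\tilde b)/2$, $B_+B_-=(b-\tilde b)/2$. To the four rings at a touching point we assign affine functions of $x\in\R^3$:
\begin{equation}\label{eq:v}
\begin{aligned}
v_j&=A_+(s_j'-s_j)+B_+(s_j+s_j')x_3\pm\sqrt a\,u_jx_1, & u_j&=1-\epsilon s_js_j' & (j=1,3),\\
v_j&=A_-(s_j'-s_j)+B_-(s_j+s_j')x_3\pm\sqrt a\,u_jx_2, & u_j&=1+\epsilon s_js_j' & (j=2,4).
\end{aligned}
\end{equation}
The upper signs belong to $j=1,2$. All $u_j$ are positive. For opposite rings $k,l$, by \eqref{eq:opposite},
\begin{align*}
\Lambda_{kl}&:=(s_k+s_k')u_l+(s_l+s_l')u_k\\
&\phantom{:}=(s_k+s_l)(1\mp\epsilon s_k's_l')+(s_k'+s_l')(1\mp\epsilon s_ks_l)>0 .
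\end{align*}
Consequently,
\begin{equation}\label{eq:increasing}
u_lv_k+u_kv_l\ \text{ is a strictly increasing function of $x_3$ alone.}
\end{equation}

Cut each face of $G$ into the triangles $(1,2,3)$ and $(1,4,3)$. By \eqref{eq:increasing} the three functions of a triangle $T$ have independent gradients. Let $X_T$ be their common zero.

\begin{lemma}\label{lem:a}
There is $a>0$ such that $\max_T|X_T|=1$.
\end{lemma}

\begin{proof}
As $a\to0$, the plane $v_j=0$ of a ring with $s_j\ne s_j'$ moves to infinity. The coordinates of $X_T$ satisfy
$$
x_1=\frac{2A_+}{\sqrt a}\,\frac{s_1s_3'-s_1's_3}{\Lambda_{13}},\qquad
x_3=\frac{A_+}{B_+}\,\frac{(s_1-s_1')u_3+(s_3-s_3')u_1}{\Lambda_{13}} .
$$
As $a\to\infty$ we have $A_+/B_+\to1$, $A_+^2/a\to\epsilon$ and $A_-^2/a,\,B_-^2/a\to0$. Hence $x_2\to0$ and
$$
1-|X_T|^2\to\frac{4(s_1+s_3)(s_1'+s_3')(1-\epsilon s_1s_3')(1-\epsilon s_1's_3)}{\Lambda_{13}^2}>0 .
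$$
The claim follows by continuity.
\end{proof}

We fix this value of $a$. On affine functions consider the Lorentz product with $\langle v,v\rangle=|\nabla v|^2-v(0)^2$. For both lines of \eqref{eq:v},
$$
\nu_j:=\langle v_j,v_j\rangle=a(1+\epsilon^2s_j^2s_j'^2)+2b\tilde b\,s_js_j'-s_j^2-s_j'^2 .
$$
Every plane $v_j=0$ meets the closed unit ball, so $\nu_j\ge0$. We call the ring $j$ \emph{regular} if $\nu_j>0$. At each touching point $\ell$ of a regular ring, its plane cuts the ball in a disc $D(\ell)$.

\subsection*{The flower of a regular ring}

Fix a regular ring $j$, and write $V=V(j)$ and $\Theta=\Theta_j$. Continue the numbering of its touching points $\ell_i$ to all $i\in\Z$, so that $\omega_{i+V}=\omega_i+\Theta$. The \emph{edge $i$} is the edge of $G$ between $\ell_i$ and $\ell_{i+1}$. Its angles at $j$ in the two patterns are $\theta_i=\omega_{i+1}-\omega_i$ and $\theta_i'$.

For $\rho>0$ let $M_\rho$ be the homeomorphism of $\R$ that fixes the multiples of $\pi$ and satisfies $\tan(M_\rho(z)/2)=e^\rho\tan(z/2)$.

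\begin{lemma}\label{lem:disc}
There are affine functions $L_i$ on $\C$, projective maps of the discs $D(\ell_i)$ onto the closed unit disc, and numbers $\rho_i>0$ of period $2$, with the following properties.
\begin{enumerate}
\item[(a)] On both $D(\ell_i)$ and $D(\ell_{i+1})$, the function $v_k$ of the neighbor on the edge $i$ becomes $L_i$, up to a positive function as a factor. The lines $L_{i-1}=0$ and $L_i=0$ are distinct.
\item[(b)] The direction $\gamma_i$ of $\nabla L_i$ satisfies $0<\gamma_i-\omega_i<\pi$ and $0<\omega_{i+1}-\gamma_i<\pi$. If $\ell_i$ is outer, then $\gamma_i-\gamma_{i-1}<\pi$. If $\ell_i$ is inner, the function of the opposite ring becomes, up to a positive factor, an affine function whose gradient has the direction $\omega_i$.
\item[(c)] With $M_i=M_{\rho_i}$, the number $L_i(e^{\ii x})$ has the same sign as
$$
\Psi_i(x)=M_{i+1}(\omega_{i+1}-x)-M_i(\omega_i-x)-\theta_i' .
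$$
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ from $s,s',\delta,\delta',\nu$. Put $P=(1+s^2)(1+s'^2)$ and
$$
\sinh\sigma=\sqrt{\nu/P},\qquad \sinh\Delta=\frac{\epsilon}{\delta\delta'}\sinh\sigma .
$$
Since $\delta\delta'>\epsilon$, we have $0\le\Delta<\sigma$. Expansion shows that
\begin{equation}\label{eq:squares}
P\cosh^2\sigma=(b+\tilde bss')^2,\qquad P\delta^2\delta'^2\cosh^2\Delta=(\tilde b+\epsilon^2bss')^2 .
\end{equation}

Let $\iota=+1$ if $\ell_i$ is inner and $\iota=-1$ if it is outer. The two neighbors of $j$ at $\ell_i$ have the functions
$$
v_k=s_kf+s_k'f'\pm\sqrt a\,(1+\iota\epsilon s_ks_k')\,y_2 ,
$$
where $f=-A_{-\iota}+B_{-\iota}x_3$ and $f'=A_{-\iota}+B_{-\iota}x_3$. The function $y_2$ is $\pm x_2$ or $\pm x_1$, with the sign chosen so that the upper sign in $v_k$ belongs to the edge $i$. We have
\begin{gather*}
\langle f,f\rangle=\langle f',f'\rangle=-1,\qquad\langle f,f'\rangle=b\tilde b-\iota a\epsilon,\\
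\langle f,v_j\rangle=bs'-\tilde bs,\qquad\langle f',v_j\rangle=bs-\tilde bs' .
\end{gather*}
The projections $\bar f,\bar f'$ of $f,f'$ to $v_j^\perp$ therefore satisfy
\begin{gather*}
\nu\langle\bar f,\bar f\rangle=-aP\delta^2,\qquad \nu\langle\bar f',\bar f'\rangle=-aP\delta'^2,\\
\nu\langle\bar f,\bar f'\rangle=a\bigl[(b+\tilde bss')(\tilde b+\epsilon^2bss')-\iota\epsilon\nu\bigr].
\end{gather*}
By \eqref{eq:squares} the last expression is $aP\delta\delta'(\pm\cosh\sigma\cosh\Delta-\iota\sinh\sigma\sinh\Delta)$. It is positive, because $f<0<f'$ on the ball. So it equals $aP\delta\delta'\cosh(\sigma-\iota\Delta)$. Hence $y_2$ can be completed to a Lorentz orthonormal basis $y_0,y_1,y_2$ of $v_j^\perp$, with $y_0>0$ on $D(\ell_i)$, such that
$$
\bar f=\frac{\sqrt a\,\delta}{\sinh\sigma}(y_1\sinh\sigma-y_0\cosh\sigma),\qquad
\bar f'=\frac{\sqrt a\,\delta'}{\sinh\sigma}(y_0\cosh\Delta-\iota y_1\sinh\Delta).
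$$

The map $Y=Y_1+\ii Y_2=(y_1+\ii y_2)/y_0$ takes $D(\ell_i)$ projectively onto the unit disc. The required map is $e^{\ii\omega_i}Y$. Let $C=\delta s_k$ and $C'=\delta's_k'$. By \eqref{eq:theta} these are the cotangents of the half angles of the edge. Up to the factor $\sqrt a\,y_0/\sinh\sigma$, the function $v_k$ equals
\begin{equation}\label{eq:bracket}
C(Y_1\sinh\sigma-\cosh\sigma)+C'(\cosh\Delta-\iota Y_1\sinh\Delta)\pm(\sinh\sigma+\iota CC'\sinh\Delta)Y_2 .
\end{equation}

Put $\rho_i=\sigma+\iota\Delta$ and $Z_i(z)=e^{-\rho_i/2}\cos\frac z2+\ii e^{\rho_i/2}\sin\frac z2$, so that $\arg Z_i=M_i/2$. Define
\begin{equation}\label{eq:L}
L_i(e^{\ii x})=\frac{\operatorname{Im}\bigl[Z_{i+1}(\omega_{i+1}-x)\,\overline{Z_i(\omega_i-x)}\,e^{-\ii\theta_i'/2}\bigr]}{\sin(\theta_i/2)\sin(\theta_i'/2)} .
\end{equation}
With $z=\omega_i-x$, $\alpha=\theta_i/2$ and $\alpha'=\theta_i'/2$, the numerator expands to
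$$
\bigl(\sinh\sigma\cos(z+\alpha)-\cosh\sigma\cos\alpha\bigr)\sin\alpha'
+\bigl(\cosh\Delta\sin\alpha-\iota\sinh\Delta\sin(z+\alpha)\bigr)\cos\alpha' .
$$
Thus \eqref{eq:L} is \eqref{eq:bracket} with the upper sign, at $Y=e^{\ii(x-\omega_i)}$. Since $Z_i(-z)=\overline{Z_i(z)}$, it is also the expression \eqref{eq:bracket} of $\ell_{i+1}$ with the lower sign, at $Y=e^{\ii(x-\omega_{i+1})}$. The two lines in (a) are distinct by \eqref{eq:increasing}. This proves (a).

In \eqref{eq:bracket} the coefficient of $\pm Y_2$ is $u_k\sinh\sigma>0$. Together with $0<\theta_i<2\pi$ this gives the first claim of (b). The quotient $-f/f'$ is a decreasing function of $x_3$, and also of $Y_1$, because $\sigma>\Delta$. So an increasing affine function of $x_3$ that has a zero on $D(\ell_i)$ is a positive multiple of $y_0(Y_1-\mathrm{const})$. We apply this to the function in \eqref{eq:increasing} for the pair $1,3$, which vanishes at $X_T$. If $\ell_i$ is inner, this function is a positive multiple of the function of the opposite ring. If $\ell_i$ is outer, it shows that a positive combination of $\nabla L_{i-1}$ and $\nabla L_i$ has the direction $\omega_i$. This proves (b).

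By \eqref{eq:L}, $L_i(e^{\ii x})$ has the sign of $\sin(\Psi_i(x)/2)$. For $x=\gamma_i$ and $x=\gamma_i\pm\pi$, the numbers $\omega_i-x$ and $\omega_{i+1}-x$ lie in adjacent intervals between multiples of $\pi$. Hence $|\Psi_i(x)|<2\pi$ at these points. The line $L_i=0$ meets the closed disc, so $\Psi_i(\gamma_i)\ge0\ge\Psi_i(\gamma_i\pm\pi)$. On each half period between these points $L_i(e^{\ii x})$ has only one zero, which must then be a zero of $\Psi_i$. So $\Psi_i$ never reaches $\pm2\pi$, and (c) follows.
\end{proof}

A triangle $T$ is \emph{extremal} if $|X_T|=1$. For such a triangle write
\begin{equation}\label{eq:lambda}
X_T\cdot x-1=\sum_{j\in T}\lambda_jv_j(x).
\end{equation}
Let $k,l$ be the vertices of $T$ other than $j$. We give the corner of $T$ at $j$ the \emph{weight} $1$ if $\lambda_k\lambda_l>0$, the weight $\frac12$ if exactly one of $\lambda_k,\lambda_l$ vanishes, and the weight $0$ otherwise. The three weights of $T$ have sum at least $1$.

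The ring $j$ fails to be regular exactly when $\lambda_k=\lambda_l=0$. Suppose that it is regular, and let $e^{\ii x_0}$ be the image of $X_T$ in its unit disc. Let $\gamma<\gamma^+$ be the directions which Lemma~\ref{lem:disc} assigns to the two sides of the corner. On the disc, $\lambda_kv_k+\lambda_lv_l$ is negative except at $e^{\ii x_0}$. Hence $\lambda_k,\lambda_l\ge0$ means that $x_0\in[\gamma,\gamma^+]$ modulo $2\pi$. In general the weight is the number of points of $x_0+\pi\Z$ in $[\gamma,\gamma^+]$, where endpoints count $\frac12$.

\begin{lemma}\label{lem:flower}
If a corner at $j$ has positive weight, then $\Theta=2\pi$ and $L_i(e^{\ii x_0})=0$ for all $i$.
\end{lemma}

\begin{proof}
Each edge $e$ of the triangulation at $j$, including the diagonals, has an affine function on the disc. On the circle this function is nonnegative on an arc $[\gamma_e-\chi_e,\gamma_e+\chi_e]$ with $0\le\chi_e\le\pi$. Consecutive edges satisfy $0<\gamma_{e+1}-\gamma_e<\pi$, and their zero lines meet in the closed disc, at the image of some $X_T$. Lift this point vertically to the unit sphere. Its distances from $e^{\ii\gamma_e}$ and $e^{\ii\gamma_{e+1}}$ are $\chi_e$ and $\chi_{e+1}$, so $|\chi_{e+1}-\chi_e|\le\gamma_{e+1}-\gamma_e$. Thus
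\begin{equation}\label{eq:monotone}
\text{both ends of the arcs are nondecreasing in $e$.}
\end{equation}
After a full turn the arcs are shifted by $\Theta$.

Let the given corner lie at $\ell_0$, and suppose first that $x_0\in[\gamma,\gamma^+]$. Then the arc of its first side ends at $x_0$, and the arc of its second side begins there. By \eqref{eq:monotone} the arcs of the edges $0,\dots,V-1$ lie in $[x_0,x_0+\Theta]$, and those of the edges $-V,\dots,-1$ lie in $[x_0-\Theta,x_0]$. Since $\Theta\le2\pi$,
\begin{equation}\label{eq:sign}
\Psi_i(x_0)\le0\qquad\text{for }-V\le i\le V-1 .
\end{equation}
If $x_0+\pi\in[\gamma,\gamma^+]$, the complementary arcs give the opposite inequalities.

Put $z_i=\omega_i-x_0$ and $E_i(z)=M_i(z+\Theta)-M_i(z)-\Theta$. The two patterns have the same cone angle, so
\begin{equation}\label{eq:sum}
\Psi_i(x_0)+\dots+\Psi_{i+V-1}(x_0)=E_i(z_i).
\end{equation}
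If $\Theta=2\pi$, then $E_i=0$. Hence all $\Psi_i(x_0)$ vanish, as claimed.

It remains to exclude $\Theta<2\pi$. Exchanging the two patterns replaces $v_j(x)$ by $-v_j(-x)$ and $\lambda_j$ by $-\lambda_j$. So we may assume \eqref{eq:sign}, and then $E_i(z_i)\le0$ for $-V\le i\le0$. Put $\mu_i(z)=(z+M_i(z))/2$. We claim that
\begin{equation}\label{eq:window}
E_i(z)>0\qquad\text{if}\quad-\frac{\pi+\Theta}2<\mu_i(z)<\frac{\pi-\Theta}2 .
\end{equation}
Indeed, $\sin\frac12(M_i(z)-z)=\tanh\frac{\rho_i}2\,\sin\mu_i(z)$. Therefore $E_i(z)=0$ implies $\sin(\mu_i(z)+\Theta)=\sin\mu_i(z)$, which does not happen in this interval. The interval contains the point $z=-\Theta/2$, at which $E_i>0$. This proves \eqref{eq:window}.

Let $\zeta_i=\mu_i(z_i)$. By \eqref{eq:sign} and Definition~\ref{def:convex},
$$
\zeta_{i+1}-\zeta_i=\tfrac12\bigl(\theta_i+\theta_i'+\Psi_i(x_0)\bigr)<\min(\pi,\Theta).
$$
Since $\omega_{-1}<x_0<\omega_1$, we have $\zeta_{-1}<0<\zeta_1$, and so $|\zeta_0|<(\pi+\Theta)/2$. At the point $z$ with $\mu_0(z)=(\pi-\Theta)/2$ we have $E_0(z)\ge0$, hence $\mu_0(z+\Theta)\ge(\pi+\Theta)/2>\zeta_0$. It follows that $z_{-V}=z_0-\Theta<z$, and so $\zeta_{-V}<(\pi-\Theta)/2$.

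Thus the sequence $\zeta_{-V},\dots,\zeta_0$ starts below the right end of the interval in \eqref{eq:window} and stops above its left end. The interval has length $\pi$, so the sequence cannot jump over it. Hence some $E_i(z_i)$ is positive, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rigidity}}

(1) Call a ring \emph{full} if it has a corner of positive weight. Full rings exist by Lemma~\ref{lem:a}. By Lemma~\ref{lem:flower} they have $\Theta_j=2\pi$, and hence $V(j)\ge4$. Call a touching point \emph{flat} if its four planes pass through one point of the unit sphere.

At a full ring $j$ all the lines $L_i=0$ pass through one point $e^{\ii x_0}$. It is unique by Lemma~\ref{lem:disc}(a). Define the weight of the pair $(j,\ell_i)$ as the number of points of $x_0+\pi\Z$ in $[\gamma_{i-1},\gamma_i]$, where endpoints count $\frac12$. The weights at $j$ have sum $2$. If $\ell_i$ is flat, the weight of the pair is the sum of the weights of its one or two corners. So the pairs at a flat point have total weight at least $2$.

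We claim that $\ell_i$ is flat if the weight of $(j,\ell_i)$ is less than $1$. Suppose first that $\ell_i$ is inner. Then the arcs of the edges $i-1$ and $i$ begin at the same point of $x_0+2\pi\Z$, or they end at the same such point. By \eqref{eq:monotone} so does the arc of the diagonal, and $\ell_i$ is flat. If $\ell_i$ is outer, the triangle $T=(1,j,3)$ is extremal. Its corner at $1$ or at $3$ has positive weight. Lemma~\ref{lem:flower}, applied to that corner, shows that the fourth plane contains $X_T$. This proves the claim.

Let $F$ be the number of flat points. Let $I$ be the number of pairs formed by a full ring and a flat point, and let $W$ be their total weight. Then $I\le4F$ and $W\ge2F$. A full ring with $n_j$ non-flat points contributes at least $4-n_j$ to $I$, and by the claim at most $2-n_j$ to $W$. Hence
$$
4F\ge I\ge2W+\sum n_j\ge4F+\sum n_j .
$$
So all touching points of full rings are flat, and all rings at flat points are full. By connectedness all rings are full, and all cone angles equal $2\pi$. We have seen that this is impossible.

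(2) Suppose that $H\xi=0$ and $\xi\ne0$. We repeat the argument with the functions
$$
v_j(x)=p_j\cdot x-\xi_j/a,
$$
where the $p_j$ are given by \eqref{eq:centers}. By \eqref{eq:opposite}, $r_1+r_3<\pi$ and $R_2+R_4<\pi$, so any three of the four centers are linearly independent. The points $X_T$ are proportional to $1/a$, and we choose $a$ with $\max|X_T|=1$.

A ring is regular if $S^2:=1-\xi_j^2/a^2>0$. Its discs consist of the points $x=(\xi_j/a)p_j+SY$, where $S>0$ and $Y$ is a tangent vector at $p_j$ with $|Y|\le1$. Parts (a) and (b) of Lemma~\ref{lem:disc} hold with $L_i=c_{jk}v_k$, the $\gamma_i$ being the actual directions of the neighbors. By \eqref{eq:polygon},
$$
\Psi_i(x):=L_i(e^{\ii x})=S\varrho_{i+1}\sin(\omega_{i+1}-x)-S\varrho_i\sin(\omega_i-x)+\frac{c_{jk}}a(\cos d_{jk}\,\xi_j-\xi_k).
$$
Since $H\xi=0$, equation \eqref{eq:sum} holds with $E_i(z)=S\varrho_i(\sin(z+\Theta)-\sin z)$, and $\varrho_i>0$. For $\Theta<2\pi$ this function satisfies \eqref{eq:window} with $\mu_i(z)=z$, and the increments $\zeta_{i+1}-\zeta_i=\theta_i$ are less than $\min(\pi,\Theta)$. The exchange of the two patterns is replaced by $\xi\mapsto-\xi$. So Lemma~\ref{lem:flower} holds, and the count in (1) gives the same contradiction.

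Finally, let all $s_j>0$. Replace $(\epsilon,s)$ by $(\epsilon/\lambda^2,\lambda s)$ with $\lambda\ge1$. Then $\delta_js_k$ becomes
$$
s_k\sqrt{\frac{\lambda^2+\epsilon^2s_j^2}{1+\lambda^2s_j^2}},
$$
which increases with $\lambda$, because $\epsilon s_j^2<1$. So the pattern stays convex, and $H$ stays nondegenerate. As $\lambda\to\infty$, we have $d_{jk}\to0$ and $c_{jk}\to2s_js_k/(s_j^2+s_k^2)$. Thus $H$ tends to the Laplacian of a connected graph with positive weights, and it has at most one negative eigenvalue. It has one, since $1\cdot H1<0$. \qed

\section{The Neumann problem}
\label{sec:neumann}

Let $\Pi\subset\Z^2$ be a disc whose corners are rings. This means that every touching point on the boundary belongs to exactly two squares. The rectangles $1\le m\le M$, $1\le n\le N$ with odd $M,N$ are examples. All boundary rings have the same parity of $m$, so their neighbors are inner rings.

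Boundary angles $\Theta_j$ are called \emph{convex} if $0<\Theta_j\le\pi$, and $\Theta_j<\pi$ whenever $V(j)=1$. We put $\kappa_j=\pi-\Theta_j$. A \emph{solution} is a positively oriented pattern with these boundary angles.

\begin{theorem}\label{thm:neumann}
Let convex boundary angles be given.
\begin{enumerate}
\item For every $q\in(0,1]$ there is at most one solution. Its Hessian is nondegenerate, and has exactly one negative eigenvalue if all $R_j<\pi/2$.
\item A solution exists for some $q$ if and only if it exists for $q=1$, and this is the case if and only if
\begin{equation}\label{eq:LT}
\sum_j\kappa_j<2\pi\qquad\text{and}\qquad\kappa_i<\sum_{j\ne i}\kappa_j\ \text{ for all }i .
\end{equation}
\item If \eqref{eq:LT} holds, the solution exists and is analytic in $q$ on an interval $(q_*,1]$ with the following property. Either $q_*=0$, or every limit pattern at $q_*$ has $r_j=0$ at some corner with $V(j)=1$ and $\Theta_j>\pi/2$.
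\end{enumerate}
\end{theorem}

Glue $\Pi$ to its mirror image along the boundary. The result is a decomposition of the sphere as in Section~\ref{sec:rigidity}, and its graph $\hat G$ is simple and bipartite. The prescribed cone angles are $\hat\Theta_j=2\Theta_j$ at the boundary rings and $\hat\Theta_j=2\pi$ at the others. For a set $X$ of vertices of $\hat G$, let $E(X)$ be the set of edges with at least one end in $X$.

\begin{lemma}\label{lem:count}
Let $X\ne\emptyset$. Unless the complement of $X$ is empty, a single vertex, or the pair of ends of an edge, we have $\sum_{j\in X}\hat\Theta_j<\pi|E(X)|$.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Let $F(X)$ be the set of faces with a vertex in $X$, and let $B$ be the number of their sides that are not in $E(X)$. Then $4|F(X)|=2|E(X)|+B$. The open cells with a vertex in $X$ form a connected proper subset of the sphere. Its Euler characteristic is $\chi=|X|-|E(X)|+|F(X)|\le1$, and
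$$
\pi|E(X)|-\sum_X\hat\Theta_j=\sum_X(2\pi-\hat\Theta_j)+\frac\pi2B-2\pi\chi .
$$
If $\chi=1$, the subset is bounded by one closed walk of length $B$. Then $B\ge4$, apart from the excluded cases. So the right hand side is positive as soon as $\hat\Theta_j<2\pi$ for some $j\in X$. Otherwise all vertices of $X$ have valence at least four, and some edge leaves $X$. Then $|E(X)|>2|X|$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
(1) The double of a solution is convex in the sense of Definition~\ref{def:convex}, so Theorem~\ref{thm:rigidity} applies. The Hessian on $\Pi$ corresponds to the symmetric functions, which include the constants.

(2) A spherical metric on $S^2$ with at least three cone points of curvatures $K_j\in(0,2\pi)$ satisfies $\sum K_j<4\pi$ and $K_i<\sum_{j\ne i}K_j$ \cite{LT92}. Since $\Pi$ has at least four corners of valence $1$, the inequalities \eqref{eq:LT} are necessary.

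Let $\mathcal P$ be the convex set of all convex boundary angles that satisfy \eqref{eq:LT}. Let $\mathcal P'\subset\mathcal P$ consist of those for which there is a solution with $q=1$. By (1) and the implicit function theorem, $\mathcal P'$ is open in $\mathcal P$. We show that it is nonempty and closed.

We use the euclidean existence theorem of \cite{BSp04}. It states that the system $\sum_k2\arccot(s_k^0/s_j^0)=\hat\Theta_j$ has a positive solution if and only if $\sum_X\hat\Theta_j\le\pi|E(X)|$ for all $X\ne\emptyset$, with equality exactly for the set of all vertices. The solution is unique up to scale.

Choose angles with all $\kappa_j\in(0,\pi)$ and $\sum\kappa_j=2\pi$. Then equality holds for the set of all vertices. If the complement of $X$ is a vertex $j$, then $\pi|E(X)|-\sum_X\hat\Theta=\hat\Theta_j>0$. If it is an edge $(jk)$, this difference is $\hat\Theta_j+\hat\Theta_k-\pi$, which is positive because one end is an inner ring. Lemma~\ref{lem:count} covers the other sets. So there is a solution $s^0$, and it is symmetric by uniqueness.

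For $q=1$ and $s=\tilde s/h$ we have $\cot(\theta_{jk}/2)=\tilde s_k/(h^2+\tilde s_j^2)^{1/2}$. Keep $\tilde s=s^0$ on the boundary of $\Pi$. At $h=0$ the linearization of the inner equations is a graph Laplacian with Dirichlet conditions. So they can be solved for small $h>0$, and the boundary angles remain convex. Hence $\mathcal P'\ne\emptyset$.

Now take a sequence of solutions with $q=1$ whose angles converge in $\mathcal P$. We must show that $s$ stays bounded. Each solution is a spherical disc with locally convex boundary, and hence a convex polygon in an open hemisphere. Its area is $2\pi-\sum\kappa_j$.

Let $\phi=p\cdot w$ be positive. At an inner ring, Proposition~\ref{prop:jacobi} and \eqref{eq:theta} give
$$
\phi_j\cos R_j\sum_k\sin\theta_{jk}=\sum_kc_{jk}\phi_k>0 .
$$
The sum of sines is twice the area of a quadrilateral inscribed in the unit circle. Hence $s_j>0$. Suppose next that $s_j\to-\infty$ at a boundary ring, that is, $R_j\to\pi$. The polygon contains the non-overlapping triangles spanned by $p_j$ and two consecutive touching points of $j$. Their areas are $2\theta_{jk}-o(1)$. In the limit $2\pi-\sum_i\kappa_i\ge2\Theta_j$, which contradicts \eqref{eq:LT}. So $s$ is bounded from below.

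Pass to a subsequence along which every $s_j$ converges in $(-\infty,+\infty]$. Suppose that the set $X$ of vertices of $\hat G$ with $s_j\to+\infty$ is not empty. For an edge $(jk)$ with $j\in X$ and $k\notin X$, formula \eqref{eq:theta} gives $\theta_{jk}\to\pi$ and $\theta_{kj}\to0$. For $j,k\in X$ it gives $\theta_{jk}+\theta_{kj}\to\pi$. So in the limit $\sum_X\hat\Theta_j=\pi|E(X)|$, and we are in one of the exceptional cases of Lemma~\ref{lem:count}. If the complement of $X$ is empty, the area tends to $0$. If it is a single vertex, the cone angle there tends to $0$. If it is an edge, the cone angle at its inner ring tends to a single angle $\theta_{jk}<2\pi$. All three cases are impossible. Hence $\mathcal P'=\mathcal P$.

(3) By (1), the set of $q$ for which there is a solution is open in $(0,1]$, and the solution is analytic on it. Let $(q_*,1]$ be the component of $1$, and assume that $q_*>0$. Since $\epsilon s^2<1$, limit patterns at $q_*$ exist. By the choice of $q_*$, each of them has $\epsilon s_j^2=1$ for some $j$.

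The inequalities \eqref{eq:opposite} remain strict in the limit, since they follow from the values of the cone angles. This excludes $s_j=-1/\sqrt\epsilon$. So $r_j=0$ for some $j$. At every such ring $\delta_js_k=\sqrt\epsilon\,s_k\le1$. Hence $\Theta_j\ge\pi V(j)/2$, with equality only if all neighbors have $r_k=0$. Not all rings have $r=0$, because the area is positive. So some ring has $r_j=0$ and $\Theta_j>\pi V(j)/2$. It is necessarily a corner of valence $1$.
\end{proof}

\begin{remark}
If the area $2\pi-\sum\kappa_j$ does not exceed the smallest boundary angle, then all $R_j<\pi/2$, as required in \cite{Bo24}. Indeed, $R_j\ge\pi/2$ implies $\theta_{kj}\ge\pi$ for all neighbors $k$, and then the squares at $j$ alone have area at least $\Theta_j$. This covers the boundary angles of both spherical examples in \cite{Bo24}.

When $H$ has exactly one negative eigenvalue, it is positive definite on the $H$-orthogonal complement of the constants. So the solution is a nondegenerate local minimum of the functional obtained from $S_{sph}$ by maximizing locally along the constants. This justifies, locally, the min-max method of \cite{BHoSp06,Bo24}.
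\end{remark}

\section{Examples}
\label{sec:examples}

\subsection*{Existence fails for small $q$}

Take a single inner ring $0$ with four corners. The equation at a corner $k$ is $\delta_ks_0=\cot(\Theta_k/2)$, and $\epsilon<\delta_k\le1$. If two corner angles differ, there is no pattern of any orientation once $q$ is small enough.

For a general $\Pi$ with $h$ vertical boundary edges, every solution in Theorem~\ref{thm:neumann} satisfies $h\arccos q<2\pi$. Indeed, $R\ge\arccos q$, and a convex polygon has perimeter less than $2\pi$. In particular, $q_*\ge\cos(2\pi/h)$.

\subsection*{Uniqueness fails for arbitrarily small negative radii}

Take the rectangle with $N=5$ and the convex boundary angles $\Theta_j=\pi V(j)/2$, and let $q<1$. We look for patterns in which $\tau=1/(\sqrt\epsilon\,s)$ depends only on $n$. With $g(x)=(x+\epsilon)/(1+\epsilon x)$, the equations are
$$
\tau_2^2=g(\tau_1^2),\qquad\tau_{n-1}\tau_{n+1}=g(\tau_n^2)\quad(n=2,3,4),\qquad\tau_4^2=g(\tau_5^2).
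$$
For $\tau_{6-n}=1/\tau_n$ they reduce to $\tau_1=g(g(\tau_1^2))$. This holds if $\tau_1=1$ or
$$
\tau_1+\frac1{\tau_1}=\frac{2q^2}{1-q^2}.
$$
So for $q>1/\sqrt2$ the same functional $S_{sph}$ has three critical points with all $R_j<\pi/2$. Their inner radii tend to $0$ as $q\to1/\sqrt2$. Thus the condition $r_j>0$ in Theorem~\ref{thm:neumann}(1) cannot be replaced by $r_j>-\eta$ for any $\eta>0$.

\subsection*{Rigidity fails for cone angles slightly above $2\pi$}

\begin{proposition}
For every $q\in(0,1]$ and $\eta>0$ there are two different positively oriented patterns on a torus, with the parameter $q$ and all $R_j<\pi/2$, which have the same cone angles, all in $(2\pi,2\pi+\eta)$.
\end{proposition}

\begin{proof}
Let $\Pi=\Z^2/(P\Z)^2$ with $P$ even. We restrict the map $s\mapsto\Theta$ to even functions of $n$ alone. For a constant pattern all edges have the same weight $c$ and the same length $d$, where $\cos d=q\cos^2r$. By \eqref{eq:H} the eigenvalues of $H$ on this space are
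$$
4c\bigl(\cos d-\cos(2\pi\mu/P)\bigr),\qquad\mu=0,\dots,P/2,
$$
and they are simple. As $r$ decreases to $0$, the length $d$ decreases to $\arccos q$, and the cone angle decreases to $2\pi$.

Choose $2\pi\mu/P$ slightly larger than $\arccos q$. Then $\det H$ changes sign at a constant pattern with small $r>0$. By degree theory, the Jacobian determinant of an injective $C^1$ map on a ball does not change sign. So $s\mapsto\Theta$ is not injective in any neighborhood of this pattern.
\end{proof}

\end{document}
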